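\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}

\title[Square function estimates for all exponents]{Sharp square function estimates\\ for all exponents in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor $R^\e$, the best constant in
\[ \Big\|\sum_\theta f_\theta\Big\|_p\le C_p(R)\Big\|(\sum_\theta|f_\theta|^2)^{1/2}\Big\|_p \]
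for the canonical caps of the paraboloid and of the light cone, for every $p\ge2$ and in every dimension. Up to the critical exponent the answer was recently obtained by Temur from OpenAI's proof of the local smoothing conjecture, and we use both of these results. Interpolation does not give the answer for larger $p$. We obtain it by an induction on scales for a square function built from dilated wave packets. We also extend Gan's small cap estimate for the parabola to all dimensions, outside an explicit range of parameters.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a finite family of finitely overlapping sets in $\R^n$, and let $2\le p<\infty$. This paper concerns the following inequality.

\medskip
\noindent{\bf Square function estimate}:
\[ \Big\|\sum_{\sigma\in\Sigma}f_\sigma\Big\|_p\le C_{p,\Sigma}\Big\|(\sum_{\sigma\in\Sigma}|f_\sigma|^2)^{1/2}\Big\|_p. \]
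Here the $f_\sigma$ are arbitrary Schwartz functions with $\supp\wh{f_\sigma}\subset\sigma$, and $C_{p,\Sigma}$ is the least admissible constant. We write $f=\sum f_\sigma$ and $Sf=(\sum|f_\sigma|^2)^{1/2}$. The notation $A\lessapprox B$ stands for $A\lesssim_\e R^\e B$ for all $\e>0$, and $A\approx B$ for $A\lessapprox B\lessapprox A$.

The two basic examples are the canonical decompositions of the $R^{-1}$-neighborhoods of the paraboloid and of the cone. Let $d$ be the number of nonzero principal curvatures, so $d=n-1$ for the paraboloid and $d=n-2$ for the cone. The critical exponent is
\[ p_c=2+\frac2d. \]
We recall what is known.

For $p\le p_c$ the constant is $\lessapprox1$. This is the C\'ordoba--Fefferman estimate for the parabola (see \cite{Dem}) and the theorem of Guth, Wang and Zhang \cite{GWZ} for the cone in $\R^3$. In higher dimensions it was deduced by Temur \cite{Tem4,Tem} from the work of OpenAI on local smoothing \cite{OAI}.

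For $p\ge2+\frac4d$ the Stein--Tomas and Strichartz inequalities give the bound
\begin{equation}\label{mainbound}
 C_{p,\Sigma}\lessapprox R^{\frac{n-1}4-\frac n{2p}},
\end{equation}
by an argument that goes back to Bourgain \cite{Bou}. The bilinear restriction theorems of Wolff \cite{Wbil} and Tao \cite{Tao} extend \eqref{mainbound} to $p\ge2+\frac4n$; see Tao--Vargas \cite{TV} and Garrig\'os--Seeger \cite{GS} for this method. The bilinear estimates fail below that exponent.

Gan \cite{Gan} found the constant for all $p$ for the parabola and for the cone in $\R^3$. He also treated the small caps of Demeter, Guth and Wang \cite{DGW}; see \cite{KWY} for other cap shapes in the plane. As he stressed, square function estimates cannot be interpolated freely, so knowing the critical case does not settle the problem.

We prove that \eqref{mainbound} holds for all $p\ge p_c$. As a result we find the constant for both surfaces, for all $p$ and in all dimensions.

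\subsection{Caps and results}
Both surfaces are graphs $\zeta=\phi(\xi)$, $\xi\in\R^{n-1}$. The \emph{cap} over a set $Q$ is $\{(\xi,\zeta):\xi\in Q,\ |\zeta-\phi(\xi)|\le R^{-1}\}$.

\subsubsection{Canonical caps for paraboloid}
Take $\phi(\xi)=|\xi|^2$. Divide $[-1,1]^{n-1}$ into dyadic cubes of side $\sim R^{-1/2}$, and let $C_p(R)$ be the constant for the caps $\theta$ over these cubes.

\begin{theorem}\label{thmpar}
For the paraboloid in $\R^n$, $n\ge2$,
\[
C_p(R)\approx\begin{cases}
1 & 2\le p\le\frac{2n}{n-1},\\
R^{\frac{n-1}4-\frac n{2p}} & p\ge\frac{2n}{n-1}.
\end{cases}
\]
\end{theorem}

The range not covered by earlier methods is $\frac{2n}{n-1}<p<\frac{2(n+2)}n$. It is nonempty for every $n\ge3$.

\subsubsection{Canonical caps for cone}
Take $\phi(\xi)=|\xi|$. Divide $\{1\le|\xi|\le2\}$ into sectors of aperture $\sim R^{-1/2}$, and let $C_p(R)$ now be the constant for the caps $\theta$ over these sectors.

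\begin{theorem}\label{thmcone}
For the cone in $\R^n$, $n\ge4$,
\[
C_p(R)\approx\begin{cases}
1 & 2\le p\le\frac{2(n-1)}{n-2},\\
R^{\frac{n-2}2-\frac{n-1}p} & \frac{2(n-1)}{n-2}\le p\le\frac{2(n-2)}{n-3},\\
R^{\frac{n-1}4-\frac n{2p}} & \frac{2(n-2)}{n-3}\le p\le2n,\\
R^{\frac{n-2}4} & p\ge2n.
\end{cases}
\]
\end{theorem}

The third regime is absent in $\R^3$. Because of it the exponent, as a function of $1/p$, has two concave corners, where in $\R^3$ it has one. For $n\ge7$ the third regime extends below the bilinear exponent.

\subsubsection{Small caps for paraboloid}
For $\frac12\le\alpha\le1$, let $C_{\alpha,p}(R)$ be the constant for the caps $\ga$ of the paraboloid over dyadic cubes of side $\sim R^{-\alpha}$.

\begin{theorem}\label{thmsmall}
We have
\begin{equation}\label{small}
 C_{\alpha,p}(R)\approx R^{(n-1)(\alpha-\frac12)(\frac12-\frac1p)}+R^{\alpha(\frac{n-1}2-\frac np)},
\end{equation}
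except possibly when both $\frac12<\alpha<1-\frac1n$ and $\frac{2n}{n-1}<p<\frac{2(n+2)}n$.
\end{theorem}

For $n=2$ there is no exception, and this is \cite[Theorem 1]{Gan}. In the exceptional range we prove the lower bound in \eqref{small}, but we have not been able to prove the upper bound.

\begin{remark}
Here is the idea behind \eqref{mainbound}. Interpolating the critical estimate with $L^\infty$ gives the exponent $\frac d2-\frac{d+1}p$, which for the paraboloid is twice the right one. We replace the $L^\infty$ bound by a dichotomy in the spirit of Wolff's two-ends and localization arguments \cite{Wloc,Wbil}. Consider a sum of wave packets of length $L$ with total energy $1$. At heights up to about $L^{-d/4}$ the critical estimate is enough. At greater heights each wave packet matters only on one short time interval, so we may pass to a smaller scale.

The usual square function is not well behaved in this passage. We therefore prove a stronger statement, Proposition \ref{main}, in which every wave packet on the right hand side is dilated about its center by an arbitrary factor $K$. Shortening the wave packets then merely increases $K$. The price is that the critical estimate is needed for dilated wave packets, and local smoothing supplies it.
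\end{remark}

\subsection{Tools}
We put
\[ m=n-1,\qquad q=\frac p2,\qquad q_c=\frac{p_c}2=1+\frac1d, \]
write points as $(x,t)\in\R^m\times\R$, and let $U(t)=e^{it\phi(D)}$. A \emph{frequency region} is a ball centered at $0$ in the case of the paraboloid, and a compact annulus in $\R^m\setminus\{0\}$ centered at $0$ in the case of the cone. Implicit constants may depend on $n$, $p$ and the frequency region.

We use two deep results, both from recent preprints. Our upper bounds depend on them.

\begin{known}[{\cite[Theorems 1 and 2]{Tem}, deduced there from \cite{OAI}}]\label{SF}
For both surfaces, $C_p(R)\lessapprox1$ when $2\le p\le p_c$. The same holds over any frequency region, and for caps enlarged by a fixed factor.
\end{known}

\begin{known}[{\cite[Theorem 1.2]{OAI}}]\label{LS}
If $\wh g$ is supported in a fixed annulus in $\R^{d+1}$ and $r\ge1$, then
\[ \int_{-r}^r\|e^{it|D|}g\|_{p_c}^{p_c}\,dt\lesssim_\e r^{1+\e}\|g\|_{p_c}^{p_c}. \]
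\end{known}

This form of Theorem \ref{LS} follows from the usual one, with $1\le t\le2$, by rescaling and summing over dyadic times.

\begin{lemma}\label{vecLS}
For either surface, let $u_i(t)=U(t)g_i$, where the $\wh{g_i}$ are supported in a frequency region. For $s\in\R$ and $r\ge1$,
\[ \int_{|t-s|\le r}\int\Big(\sum_i|u_i(x,t)|^2\Big)^{q_c}dx\,dt\lesssim_\e r^{1+\e}\int\Big(\sum_i|u_i(x,s)|^2\Big)^{q_c}dx. \]
\end{lemma}

\begin{proof}
By Khintchine's inequality we may take a single function $g$, and $s=0$. For the cone this is Theorem \ref{LS}. For the paraboloid we may assume $r$ is large. Put $\sigma=1/r$ and apply Theorem \ref{LS} to $g(\sigma x)e^{iy}h(\sigma^2y)$, where $\wh h\in C_c^\infty(\R)$ is fixed and nonzero, at the times $2t/\sigma^2$ with $|t|\le r$. We have
\[ |(\sigma\xi,1+\sigma^2\eta)|=1+\sigma^2\eta+\tfrac12\sigma^2|\xi|^2+O(\sigma^4), \]
and all derivatives of the error are $O(\sigma^4)$. So the error contributes a multiplier whose inverse is uniformly bounded on $L^{p_c}$ at these frequencies. The other terms translate $h$ and apply $U(t)$ to $g$.
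\end{proof}

Let $w(y)=(1+|y|)^{-10n}$. For a positive definite matrix $A$ put $w_A(y)=(\det A)^{-1}w(A^{-1}y)$; a positive number is identified with a scalar matrix.

We will use \emph{local orthogonality}: if the sets $\supp\wh{g_i}+A^{-1}B(0,c)$ are finitely overlapping for a fixed $c>0$, then
\[ \Big|\sum g_i\Big|^2*w_A\lesssim\sum|g_i|^2*w_A. \]
This holds because $w$ is comparable to a function with Fourier support in $B(0,c)$.

\begin{lemma}\label{avg}
Let $h_i\ge0$ be functions on $\R^m$, and let each $A_i$ have the eigenvalues $a,b,\dots,b$, where $a\le b$. If $a=b$, or if $q\le2$, then
\[ \Big\|\sum h_i*w_{A_i}\Big\|_q\lesssim\log(2b/a)\Big\|\sum h_i\Big\|_q. \]
\end{lemma}

\begin{proof}
For $a=b$ use Young's inequality. In general, the maximal operator over all plates of thickness $a$ and width $b$ has norm $O(\log(2b/a))$ on $L^2$, by Di Plinio and Parissis \cite[Theorem C]{DPP}. The same is then true on $L^{q'}$ for $q'\ge2$. The lemma follows by duality and a sum over dyadic dilates of the plates.
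\end{proof}

\section{Square function estimate for dilated wave packets}

In this section we prove \eqref{mainbound}. The two surfaces are treated together, and for the cone we assume $n\ge4$.

\subsection{Wave packets}
Fix a frequency region $\Omega$ and a scale $L\ge1$. Let $\{\xi_\tau\}$ be a maximal $cL^{-1/2}$-separated subset of $\Omega$ for the paraboloid, and of the unit sphere for the cone, where $c$ is a small constant.

For the paraboloid put $A_\tau=L^{1/2}$. For the cone let $A_\tau$ be $1$ on $\R\xi_\tau$ and $L^{1/2}$ on $\xi_\tau^\perp$. In both cases $\det A_\tau=L^{d/2}$. The velocities $V_\tau=-\nabla\phi(\xi_\tau)$ are $\gtrsim L^{-1/2}$-separated.

Choose real cutoffs $\chi_\tau$ with $\sum\chi_\tau^2=1$ on $\Omega$. They are supported in balls, respectively sectors, of size $O(cL^{-1/2})$ about $\xi_\tau$, inside a larger frequency region. The functions $\eta\mapsto\chi_\tau(\xi_\tau+A_\tau^{-1}\eta)$ are bounded in $C_c^\infty$ and have $L^2$ norm $\sim1$.

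Let $\{x_T\}_{T\in\T_\tau}$ be the lattice $aA_\tau\mathbb Z^m$, with $a$ a small constant, and set
\[ \vp_T(x,t)=c_aL^{d/4}\int e^{i((x-x_T)\cdot\xi+t\phi(\xi))}\chi_\tau(\xi)\,d\xi. \]
With the right constant $c_a$, Fourier series give $g=\sum_T\langle g,\vp_T(\cdot,0)\rangle\vp_T(\cdot,0)$ whenever $\supp\wh g\subset\Omega$. When $T$ and $\tau$ appear together, $T\in\T_\tau$ is understood. Put
\[ x_T(t)=x_T+tV_\tau,\qquad\delta_T(x,t)=1+|A_\tau^{-1}(x-x_T(t))|. \]
The letter $M$ denotes an exponent that may be taken as large as we like.

\begin{lemma}\label{packet}
\textup{(i)} If $|t|\le2L$, then $|\vp_T|\lesssim L^{-d/4}\delta_T^{-M}$.

\textup{(ii)} If $K\ge1$, $KL/2\le s\le KL$ and $B=B(x,K)\subset\R^m$, then
\[ K^{d-m}\sup_B|\vp_T(\cdot,s)|^2+\frac1{|B|}\int_B|\vp_T(\cdot,s)|^2\lesssim w_{KA_\tau}(x-x_T(s)). \]
\end{lemma}

\begin{proof}
The substitution $\xi=\xi_\tau+A_\tau^{-1}\eta$ gives
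\[ |\vp_T(x,t)|=L^{-d/4}\Big|\int e^{i(y\cdot\eta+\frac tL\Phi(\eta))}\chi(\eta)\,d\eta\Big|,\qquad y=A_\tau^{-1}(x-x_T(t)), \]
with $\Phi$ and $\chi$ bounded in $C^\infty$. For the paraboloid $\Phi=|\eta|^2$. For the cone $\Phi=L(|\xi|-\xi\cdot\xi_\tau)$, and its Hessian in the $d$ variables orthogonal to $\xi_\tau$ is uniformly positive definite.

Integration by parts gives the bound $L^{-d/4}|y|^{-M}$ when $|y|\ge C(1+|t|/L)$. This proves (i), and also (ii) when $|y|\gg K$.

If $|y|\lesssim K$, the right hand side of (ii) is $\sim K^{-m}L^{-d/2}$. Stationary phase in the $d$ curved variables gives $|\vp_T(\cdot,s)|^2\lesssim K^{-d}L^{-d/2}$. This handles the first term, and for the paraboloid also the second. For the cone, add Plancherel's theorem in the remaining variable. It shows that the integral of $|\vp_T(\cdot,s)|^2$ over any line parallel to $\xi_\tau$ is $\lesssim K^{-d}L^{-d/2}$. The average over $B$ is therefore $\lesssim K^{-d-1}L^{-d/2}$.
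\end{proof}

By (i) and Cauchy--Schwarz, for $|t|\le2L$ and $K\ge1$ we have
\begin{align}
 \Big|\sum_{T\in\T_\tau}c_T\vp_T\Big|^2&\lesssim L^{-d/2}\sum_{T\in\T_\tau}|c_T|^2\delta_T^{-M},\label{synth}\\
 \sum_{T\in\T_\tau}|\langle g,\vp_T(\cdot,t)\rangle|^2\,w_{KA_\tau}(x-x_T(t))&\lesssim|g|^2*w_{KA_\tau}(x).\label{anal}
\end{align}

\subsection{The main estimate}
Fix an integer $J$; constants may depend on it. A \emph{wave packet sum at scale $L$} is a function
\[ v(x,t)=\sum_Tc_T(t)\vp_T(x,t), \]
where the $c_T$ are polynomials of degree at most $J$, and the numbers $b_T=\sup_{|t|\le L}|c_T(t)|$ are square summable. For $K\ge1$ we attach to it the function
\[ H_K(x,t)=\sum_T|c_T(t)|^2\,w_{KA_\tau}(x-x_T(t)). \]
Write $\Pi_r=\R^m\times[-r,r]$. Until the end of Section \ref{secproof}, $\lessapprox$ hides a factor $C_\e(KL)^\e$, and we assume
\[ p_c\le p\le2+\frac4d,\qquad\text{that is,}\qquad0\le q-q_c\le\frac1d. \]
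For the cone this forces $q\le2$, so Lemma \ref{avg} applies for both surfaces. Put
\[ \mu=m(q-1)-1=\frac{m-d}d+m(q-q_c). \]

\begin{proposition}\label{main}
For every wave packet sum at scale $L$ and every $K\ge1$,
\begin{equation}\label{maineq}
 \int_{\Pi_L}|v|^p\lessapprox(KL^{1/2})^\mu\int_{\Pi_{2KL}}H_K^q.
\end{equation}
\end{proposition}

\begin{remark}
We allow polynomial coefficients because, for $p>p_c$, one cannot treat $|f_\theta|$ as constant along the dual tubes. The main part of $\|Sf\|_p$ may come from a short time interval, and a factor such as $\sin(t/R)$ can remove it.
\end{remark}

The proof uses three lemmas. The first is the critical case.

\begin{lemma}\label{crit}
$\displaystyle\int_{\Pi_L}|v|^{p_c}\lessapprox K^{\frac{m-d}d}\int_{\Pi_{KL}}H_K^{q_c}$.
\end{lemma}

\begin{proof}
First let $u=\sum c_T\vp_T$ have constant coefficients. We claim that for every $s\in[KL/2,KL]$,
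\begin{equation}\label{slice}
 \int_{\Pi_L}|u|^{p_c}\lessapprox K^{\frac{m-d}d}\,KL\int H_K(x,s)^{q_c}dx.
\end{equation}
We may assume that the sum is finite. Let $u_\tau=\sum_{T\in\T_\tau}c_T\vp_T$. Take $\psi$ with $\wh\psi\in C_c^\infty(\R)$ and $|\psi|\ge1$ on $[-1,1]$. Theorem \ref{SF} at scale $L$ gives
\[ \int_{\Pi_L}|u|^{p_c}\lessapprox\int_{\R^n}|\psi(t/L)|^{p_c}\Big(\sum_\tau|u_\tau|^2\Big)^{q_c}\lessapprox\int_{\Pi_L}\Big(\sum_\tau|u_\tau|^2\Big)^{q_c}. \]
For the second inequality, apply Lemma \ref{vecLS} with $r=2^jL$, sum in $j$, and average the initial time over $[-L,L]$.

We have $\|\vp_T(\cdot,t)\|_2\sim1$, and by Lemma \ref{packet}(i) most of this norm lies where $\delta_T\lesssim1$. Hence on $\Pi_L$
\[ L^{-d/2}\delta_T(x,t)^{-M}\lesssim\int|\vp_T(x-A_\tau y,t)|^2(1+|y|)^{-M}dy. \]
Together with \eqref{synth} this gives
\begin{gather*}
 \sum_\tau|u_\tau|^2\lesssim\int F_y\,(1+|y|)^{-M}dy,\\
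 F_y(x,t):=\sum_T|c_T|^2|\vp_T(x-A_\tau y,t)|^2.
\end{gather*}
Each $F_y$ is a sum of squared moduli of solutions, so Lemma \ref{vecLS} gives
\[ \int_{\Pi_L}F_y^{q_c}\lessapprox KL\int F_y(x,s)^{q_c}dx. \]

The function $H_K(\cdot,s)$ is comparable to a constant on each ball $B$ of radius $K$. By Lemma \ref{packet}(ii), the average of $F_y(\cdot,s)$ over $B$ is $\lesssim(1+|y|)^{10n}H_K$, and its supremum is $\lesssim K^{m-d}(1+|y|)^{10n}H_K$. Since $q_c-1=1/d$,
\[ \int F_y(x,s)^{q_c}dx\lesssim(1+|y|)^{10nq_c}K^{\frac{m-d}d}\int H_K(x,s)^{q_c}dx. \]
Minkowski's inequality in $y$ proves \eqref{slice}.

Now let the $c_T$ be polynomials. The reproducing kernel for polynomials of degree at most $J$ on $[\frac12,1]$ gives a bounded function $\kappa$, independent of $T$, such that
\[ c_T(t)=\frac1{KL}\int_{KL/2}^{KL}\kappa(t,s)c_T(s)\,ds\qquad(|t|\le KL). \]
So on $\Pi_L$ we have
\[ |v|^{p_c}\lesssim\frac1{KL}\int_{KL/2}^{KL}\Big|\sum_Tc_T(s)\vp_T\Big|^{p_c}ds. \]
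For each $s$ apply \eqref{slice}, at that same time $s$, to the coefficients $c_T(s)$.
\end{proof}

The second lemma changes the scale while keeping $KL^{1/2}$ fixed.

\begin{lemma}\label{rescale}
Let $4\le k\le L$, $L'=L/k$, $K'=k^{1/2}K$ and $|t_0|\le L$. Then $v(x,t_0+t)$ is a wave packet sum at scale $L'$, for a larger frequency region, and the function $H'_{K'}$ attached to it satisfies
\[ \int_{\Pi_{2K'L'}}(H'_{K'})^q\lessapprox\int_{\Pi_{2KL}}H_K^q. \]
\end{lemma}

\begin{proof}
Objects at scale $L'$ carry a prime. Write $\tau\sim\tau'$ if the supports of $\chi_\tau$ and $\chi_{\tau'}$ meet. Each $\tau$ is related to $O(1)$ of the $\tau'$. If $\tau\sim\tau'$, then $|\xi_\tau-\xi_{\tau'}|\lesssim(L')^{-1/2}$, and therefore
\begin{equation}\label{geom}
 \|A_{\tau'}^{-1}A_\tau\|=\|A_\tau A_{\tau'}^{-1}\|\lesssim k^{1/2},\qquad|A_{\tau'}^{-1}(V_\tau-V_{\tau'})|\lesssim1/L'.
\end{equation}
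For the cone, the second bound uses $1-\xi_\tau\cdot\xi_{\tau'}\lesssim1/L'$.

For a given $t$ put $g_\tau=\sum_{T\in\T_\tau}c_T(t_0+t)\vp_T(\cdot,t_0)$. Then $v(\cdot,t_0+t)=U(t)\sum_\tau g_\tau$. So $v(x,t_0+t)$ is the wave packet sum with coefficients
\[ c_{T'}(t)=\Big\langle\sum_{\tau\sim\tau'}g_\tau,\ \vp_{T'}(\cdot,0)\Big\rangle, \]
and these are polynomials of degree at most $J$.

Fix $|t|\le2K'L'$ and $\tau'$, and write $A'=K'A_{\tau'}$. By \eqref{geom}, the sets $\supp\wh{g_\tau}+A'^{-1}B(0,c')$ with $\tau\sim\tau'$ are finitely overlapping for a small constant $c'$. We use \eqref{anal}, then local orthogonality, then \eqref{synth} with the first bound in \eqref{geom}. They show that the contribution of $\tau'$ to $H'_{K'}(x,t)$ is
\begin{align*}
 &\lesssim\sum_{\tau\sim\tau'}|g_\tau|^2*w_{A'}(x-tV_{\tau'})\\
 &\lesssim\sum_{\tau\sim\tau'}\sum_{T\in\T_\tau}|c_T(t_0+t)|^2\,w_{A'}(x-tV_{\tau'}-x_T(t_0)).
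\end{align*}
By the second bound in \eqref{geom}, we may replace $tV_{\tau'}+x_T(t_0)$ by $x_T(t_0+t)$. By the first, $w_{A'}\lesssim w_{KA_\tau}*w_{A'}$. Hence
\[ H'_{K'}(\cdot,t)\lesssim\sum_{\tau'}h_{\tau'}*w_{K'A_{\tau'}}, \]
where $h_{\tau'}$ is the part of $H_K(\cdot,t_0+t)$ that comes from the $\tau\sim\tau'$. Lemma \ref{avg} gives $\|H'_{K'}(\cdot,t)\|_q\lessapprox\|H_K(\cdot,t_0+t)\|_q$. Finally, $|t_0+t|\le L+2KLk^{-1/2}\le2KL$.
\end{proof}

The third lemma says that large values are produced locally in time.

\begin{lemma}\label{ends}
Divide $[-L,L]$ into $k$ consecutive intervals $I_1,\dots,I_k$ of equal length. Let $\cE=\sum b_T^2$ and
\[ \la\ge\la_0:=C_0k^{n/2}L^{-d/4}\cE^{1/2}, \]
with $C_0$ a large constant. Then there are sets $\W_1,\dots,\W_k$, with each $T$ in at most three of them, such that the functions $v_j=\sum_{T\in\W_j}c_T\vp_T$ satisfy
\[ \la^p\,|\{z\in\Pi_L:|v(z)|>\la\}|\le2^p\sum_j\int_{\R^m\times I_j}|v_j|^p. \]
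\end{lemma}

\begin{proof}
Let $z=(x,t)$ and $z'=(x',t')$ lie in $\Pi_L$, with $|t-t'|\ge L/k$. The points $L^{-1/2}(t-t')V_\tau$ are $\gtrsim1/k$-separated. So Lemma \ref{packet}(i) gives
\begin{equation}\label{twopoint}
\begin{split}
 \sum_T|\vp_T(z)\vp_T(z')|&\lesssim L^{-d/2}\sum_\tau\big(1+L^{-1/2}|x-x'-(t-t')V_\tau|\big)^{-M}\\
 &\lesssim k^mL^{-d/2}.
\end{split}
\end{equation}

Let $Y$ be the superlevel set in the statement. Put $Y_j=Y\cap(\R^m\times I_j)$ and $a_T(j)=\int_{Y_j}|\vp_T|$. Choose $j(T)$ maximizing $a_T(j)$, and let
\[ \W_j=\{T:|j-j(T)|\le1\},\qquad a_T=\sum_{j:\,T\notin\W_j}a_T(j). \]
By maximality $a_T\le k\,a_T(j(T))$. Using \eqref{twopoint},
\[ \sum_Ta_T^2\le k\sum_{|i-j|\ge2}\sum_Ta_T(i)a_T(j)\lesssim k^nL^{-d/2}|Y|^2. \]
By Cauchy--Schwarz and the choice of $\la_0$,
\[ \sum_j\int_{Y_j}|v-v_j|\le\sum_Tb_Ta_T\le\tfrac12\la|Y|. \]
Thus $\la|Y|\le2\sum_j\int_{Y_j}|v_j|$, and H\"older's inequality finishes the proof.
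\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{secproof}
Let $P(\beta)$ be the statement that \eqref{maineq} holds with an extra factor $L^\beta$, for all $K$ and $L$ and every frequency region.

Since $c_T$ is a polynomial of bounded degree,
\begin{equation}\label{remez}
 \int_{-KL}^{KL}|c_T|^r\,dt\gtrsim KL\,b_T^r\qquad(r=2,p).
\end{equation}
Also $\int w_{KA_\tau}^q\sim(K^mL^{d/2})^{1-q}$. By Lemma \ref{packet}(i) and the superadditivity of $x\mapsto x^q$, it follows that
\begin{equation}\label{trivial}
 \int_{\Pi_L}|v|^p\lesssim L^C\sum_Tb_T^p\lesssim L^{C'}K^\mu\int_{\Pi_{2KL}}H_K^q.
\end{equation}
So $P(\beta)$ holds for large $\beta$, and we may always assume that $L$ is large. We will show that
\[ P(\beta)\Longrightarrow P\Big(\frac{n\beta}{n+\beta}\Big). \]
Each application increases $1/\beta$ by $1/n$, so this proves the proposition. Assume $P(\beta)$ with $\beta>0$, and put
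\[ \eta=\frac\beta{n+\beta},\qquad k=\lceil L^\eta\rceil. \]

We first localize. Tile $\R^m$ by cubes $Q$ of side $L$, and let $v_Q$ be the part of $v$ with $x_T\in Q$. If $x_T\in Q$, $|t|\le L$ and $x\notin CQ$, then $\delta_T\ge L^{1/2}$. Hence
\[ \int_{\Pi_L}|v|^p\lesssim\sum_Q\int_{\Pi_L}|v_Q|^p+L^{-M}\sum_Tb_T^p. \]
The last term is acceptable by \eqref{trivial}, and the right hand side of \eqref{maineq} is superadditive in $Q$. So we may assume that all $x_T$ lie in one cube $Q$.

Let $\cE$ and $\la_0$ be as in Lemma \ref{ends}. We split $\Pi_L$ according to the size of $v$.

\medskip
\noindent\fbox{Case 1: $|v|\le\la_0$}

All integrals of $H_K$ in this case are over $\Pi_{2KL}$. Put $h=\cE(KL)^{-m}$. By \eqref{remez}, $\int H_K\gtrsim(KL)^nh$. A fixed proportion of this integral comes from one box of volume $O((KL)^n)$, since all $x_T$ lie in $Q$. H\"older's inequality on that box gives
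\[ \int H_K^q\gtrsim h^{q-1}\int H_K. \]
Since $H_K^{q_c}\le h^{q_c-q}H_K^q+h^{q_c-1}H_K$, we obtain $\int H_K^{q_c}\lesssim h^{q_c-q}\int H_K^q$. Now Lemma \ref{crit} gives
\begin{align*}
 \int_{\Pi_L\cap\{|v|\le\la_0\}}|v|^p
 &\lessapprox(\la_0^2/h)^{q-q_c}K^{\frac{m-d}d}\int H_K^q\\
 &\lesssim k^nK^\mu L^{(m-\frac d2)(q-q_c)}\int H_K^q.
\end{align*}
Moreover,
\[ \Big(m-\frac d2\Big)(q-q_c)=\frac\mu2-\frac{m-d}2\Big(\frac1d-(q-q_c)\Big)\le\frac\mu2. \]
So this part satisfies \eqref{maineq} with the extra factor $L^{n\eta}$.

\medskip
\noindent\fbox{Case 2: $|v|>\la_0$}

On $\Pi_L$ we have $\sum|\vp_T|^2\lesssim1$, hence $|v|\lesssim\cE^{1/2}$. So there are only $O(\log L)$ dyadic heights $\la\ge\la_0$ to consider. Fix one, and take the $v_j$ from Lemma \ref{ends}. The functions $H_{K,j}$ attached to them satisfy $\sum_jH_{K,j}\le3H_K$.

Apply Lemma \ref{rescale} to $v_j$, with $t_0$ the center of $I_j$, and use $P(\beta)$ with the parameters $L'$ and $K'$. Since $K'(L')^{1/2}=KL^{1/2}$ and $K'L'\le KL$,
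\[ \sum_j\int_{\R^m\times I_j}|v_j|^p\lessapprox(L/k)^\beta(KL^{1/2})^\mu\sum_j\int_{\Pi_{2KL}}H_{K,j}^q. \]
The last sum is at most $3^q\int_{\Pi_{2KL}}H_K^q$. So this part satisfies \eqref{maineq} with the extra factor $L^{(1-\eta)\beta}$.

\medskip
Since $n\eta=(1-\eta)\beta=\frac{n\beta}{n+\beta}$, the proof is complete.\qed

\subsection{From wave packets to caps}
From now on $\lessapprox$ refers to $R$ again.

\begin{proposition}\label{upper}
For the paraboloid, and for the cone with $n\ge4$, we have $C_p(R)\lessapprox R^{\frac{n-1}4-\frac n{2p}}$ for all $p\ge p_c$.
\end{proposition}

\begin{proof}\hfill

\noindent\fbox{Case 1: $p\ge2+4/d$}

We include the classical argument. Put $N=R^{1/2}$. For a ball $B$ of radius $N$, let $\psi_B$ be a Schwartz function adapted to $B$, with $|\psi_B|\ge1$ on $B$ and Fourier support in $B(0,c/N)$. The Stein--Tomas--Strichartz inequality \cite{Str} and Plancherel's theorem give
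\[ \|\psi_Bf\|_p\lesssim N^{-1/2}\|\psi_Bf\|_2\lesssim N^{-1/2}\|\psi_BSf\|_2. \]
H\"older's inequality and a sum over $B$ give the constant $N^{-\frac12+n(\frac12-\frac1p)}$.

\medskip
\noindent\fbox{Case 2: $p_c\le p\le2+4/d$}

Fix a small $\e>0$ and put $L=R^{1-\e}$. Write $f(t)=f(\cdot,t)$ and $f^{(j)}=(\partial_t-i\phi(D))^jf$. On a frequency region, $U(s)$ has norm $\lesssim(1+|s|)^n$ on $L^p$. By the Fourier support of $f$, there is a Schwartz function $\psi$ with
\[ f^{(j)}(t)=R^{-j-1}\int\psi^{(j)}(s/R)\,U(s)f(t-s)\,ds. \]
Hence $\|f^{(j)}\|_p\lesssim_jR^{n-j}\|f\|_p$.

Let $g(t)$ be the Taylor polynomial of degree $J$ of $U(-t)f(t)$ at $t=0$. Then $v(t)=U(t)g(t)$ is a wave packet sum at scale $L$, with $c_T(t)=\langle v(t),\vp_T(\cdot,t)\rangle$. The remainder $e=f-v$ is
\[ e(t)=\frac1{J!}\int_0^t(t-s)^JU(t-s)f^{(J+1)}(s)\,ds, \]
so that
\begin{equation}\label{remainder}
 \|e\|_{L^p(\Pi_{2L})}\lesssim R^nL^{J+1}\|f^{(J+1)}\|_{L^p(\Pi_{2L})}.
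\end{equation}

Let $f_\tau$ be the sum of those $f_\theta$ for which the base of $\theta$ meets $\supp\chi_\tau$. Then $c_T(t)=\langle f_\tau(t)-e(t),\vp_T(\cdot,t)\rangle$. For $|t|\le2L$, \eqref{anal} gives
\[ H_1(\cdot,t)\lesssim\sum_\tau\big(|f_\tau(t)|^2+|e(t)|^2\big)*w_{A_\tau}. \]
By Cauchy--Schwarz, $\sum|f_\tau|^2\lesssim R^{C\e}(Sf)^2$. So Lemma \ref{avg} and Proposition \ref{main} with $K=1$ yield
\[ \int_{\Pi_L}|f|^p\lessapprox R^{\frac\mu2+C\e}\int_{\Pi_{2L}}(Sf)^p+R^C\int_{\Pi_{2L}}|e|^p, \]
where the exponents $C$ do not depend on $J$.

Sum this over the translates of $\Pi_L$ that tile $\R^n$. By \eqref{remainder} and $\|f\|_p\lesssim R^{d/4}\|Sf\|_p$, the remainders contribute $\lesssim R^{C-\e(J+1)p}\|Sf\|_p^p$. This is negligible when $J$ is large in terms of $\e$. Finally, $\frac\mu{2p}=\frac{n-1}4-\frac n{2p}$.
\end{proof}

\section{Square function estimate for paraboloid}

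Here $d=m=n-1$. We put $\rho=R^\alpha$ and $D=R^{\alpha-1/2}$. The $p$-th powers of the two terms in \eqref{small} are $D^{d(q-1)}$ and $\rho^{d(q-1)-1}$.

\subsection{Sharp examples}
These are the higher dimensional versions of the two examples in \cite{Gan}. Let $\wh{f_\ga}\ge0$ be a bump function adapted to $\ga$, normalized by $f_\ga(0)=1$. If $\xi_\ga$ is the center of the base of $\ga$, then
\[ |f_\ga(x,t)|\lesssim\big(1+\rho^{-1}|x+2t\xi_\ga|+R^{-1}|t|\big)^{-M}. \]

\noindent\fbox{Flat example}

Keep only the $\sim D^d$ caps $\ga$ inside a canonical cap touching the origin. Then $|f|\gtrsim D^d$ for $|x|\le cR^{1/2}$, $|t|\le cR$, while $\|Sf\|_p^p\lesssim D^{dq}\rho^dR$. Hence $C_{\alpha,p}(R)^p\gtrsim D^{d(q-1)}$.

\medskip
\noindent\fbox{Concentrated example}

Keep all the caps. Then $|f|\gtrsim\rho^d$ on $B(0,c)$. Counting the caps with $|x+2t\xi_\ga|\lesssim\rho$, we find
\begin{align*}
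 \sup_xSf(x,t)^2&\lesssim\rho^d(1+|t|/\rho)^{-d},\\
 \int Sf(x,t)^2dx&\lesssim\rho^{2d}(1+|t|/R)^{-M}.
\end{align*}
If $p\ge p_c$, then $d(q-1)\ge1$, and so $\|Sf\|_p^p\lesssim\rho^{d(q+1)+1}\log R$. Hence $C_{\alpha,p}(R)^p\gtrapprox\rho^{d(q-1)-1}$. For $p\le p_c$ this bound is trivial.

\subsection{Proof of Theorem \ref{thmpar}}
The lower bound is the case $\alpha=\frac12$ of the examples. The upper bound is Theorem \ref{SF} for $p\le p_c$, and Proposition \ref{upper} for $p\ge p_c$.\qed

\subsection{Proof of Theorem \ref{thmsmall}}
Only the upper bound remains, and $\alpha=\frac12$ is Theorem \ref{thmpar}. For a cap $\tau$ over a dyadic cube, write $f_\tau=\sum_{\ga\subset\tau}f_\ga$. We first claim that
\begin{equation}\label{flat}
 \int\Big(\sum_\theta|f_\theta|^2\Big)^q\lesssim D^{d(q-1)}\int\Big(\sum_\ga|f_\ga|^2\Big)^q.
\end{equation}
Fix $t$, and put $F=\sum|f_\theta|^2$ and $G=(\sum|f_\ga|^2)*w_\rho$. Local orthogonality gives $F*w_\rho\lesssim G$. The Fourier support of the $f_\theta$ gives $F\lesssim F*w_{R^{1/2}}\lesssim D^dF*w_\rho$. So on each cube of side $\rho$, where $G$ is comparable to a constant, $F$ has average $\lesssim G$ and supremum $\lesssim D^dG$. Young's inequality now proves \eqref{flat}.

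\medskip
\noindent\fbox{Case 1: $p\le p_c$}

Combine Theorem \ref{SF} with \eqref{flat}.

\medskip
\noindent\fbox{Case 2: $p\ge\frac{2(n+2)}n$ or $\alpha\ge1-\frac1n$}

We follow Gan's proof for the parabola. The broad--narrow decomposition \cite{BG} gives
\[ |f|^p\lesssim_\e R^\e\Big(\sum_\theta|f_\theta|^p+\sum_s\sum_\tau\sum_{\tau_1,\tau_2\subset\tau}|f_{\tau_1}f_{\tau_2}|^q\Big). \]
Here $s\in[R^{-1/2},1]$ is dyadic, $\tau$ has side $\sim s$, and $\tau_1,\tau_2$ have side and separation $\sim_\e s$. The first sum is handled by applying \eqref{flat} to each $\theta$ separately.

For a term of the second sum, rescale $\tau$ parabolically to unit size. Then $R$ and $\rho$ become $Rs^2$ and $\rho s$, and $f_{\tau_i}$ becomes a function $g_i$. Put $r=\min\{Rs^2,\rho s\}$. Tao's bilinear theorem \cite{Tao} says that on a ball $B$ of radius $r$,
\[ \int_B|g_1g_2|^q\lessapprox r^{-q}\big(\|\psi_Bg_1\|_2\|\psi_Bg_2\|_2\big)^q\qquad\text{for }q\ge\tfrac{n+2}n, \]
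where $\psi_B$ is adapted to $B$ as before. For $q=1$ this holds without the factor $r^{-q}$. By H\"older's inequality it holds for all $q\ge1$ with the factor $r^{-\nu}$, where
\[ \nu=\min\{q,\tfrac{n+2}2(q-1)\}. \]

Sum over the balls in a box with spatial sides $\rho s$ and height $r$. The rescaled $f_\ga$ are locally orthogonal on this box. H\"older's inequality and a sum over the boxes give
\[ \int|f_{\tau_1}f_{\tau_2}|^q\lessapprox r^{-\nu}\big((\rho s)^dr\big)^{q-1}\int\Big(\sum_{\ga\subset\tau}|f_\ga|^2\Big)^q. \]
For $s\ge\rho/R$ the constant is $(\rho s)^{n(q-1)-\nu}$, which is nondecreasing in $s$. For $s\le\rho/R$ it is a multiple of a power of $s$. So it is largest at $s=R^{-1/2}$ or at $s=1$, and
\[ C_{\alpha,p}(R)^p\lessapprox D^{d(q-1)}+\rho^{d(q-1)-1}+\rho^{\frac{n-2}2(q-1)}. \]
The third term is at most the second when $p\ge\frac{2(n+2)}n$, and at most the first when $\alpha\ge1-\frac1n$.\qed

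\section{Square function estimate for cone}

Here $d=n-2\ge2$, and we put $N=R^{1/2}$. For $p\le p_c$, Theorem \ref{thmcone} is Theorem \ref{SF}. For $p\ge p_c$ it is the assertion
\begin{equation}\label{three}
 C_p(R)^p\approx\min\big\{N^{2dq-2d-2},\ N^{(d+1)q-d-2},\ N^{dq}\big\}.
\end{equation}
The first two terms agree at $p=\frac{2d}{d-1}$, and the last two at $p=2d+4$.

\subsection{Sharp examples}
One example serves for all three regimes. For every $\theta$ let $\wh{f_\theta}\ge0$ be a bump function adapted to $\theta$, with $f_\theta(0)=1$. Then $|f|\gtrsim N^d$ on $B(0,c)$, so $\|f\|_p^p\gtrsim N^{2dq}$.

For $\omega\in S^d$ define the plank
\[ P_\omega=\{(x,t):|x\cdot\omega+t|\le1,\ |x-(x\cdot\omega)\omega|\le N,\ |t|\le R\}. \]
Let $\omega_\theta$ be the direction of $\theta$, and put $F=\sum_\theta\mathbf 1_{P_{\omega_\theta}}$. Then $Sf(z)^2\lesssim\sum_{j\ge0}2^{-jM}F(2^{-j}z)$, so $\|Sf\|_p^p\lesssim\int F^q$.

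Consider the region $1+|z|\sim r$, where $1\le r\lesssim R$. Planks whose directions differ by $O(1/N)$ are comparable, so
\[ F(z)\lesssim N^d\,|\{\omega\in S^d:z\in CP_\omega\}|. \]
If $r$ is large and this set is nonempty, then $|x|\sim r$. Let $\vartheta$ be the angle between $\omega$ and $x$. On this set $\sin\vartheta\lesssim N/r$, and $\cos\vartheta$ lies in an interval of length $O(1/r)$. The distribution of $\cos\vartheta$ on $S^d$ has density $c\sin^{d-2}\vartheta$. Since $d\ge2$, we get
\[ F(z)\lesssim N^dr^{-1}\min\{1,N/r\}^{d-2}. \]
Adding up the volumes of the planks in this region gives
\[ \int_{1+|z|\sim r}F\lesssim N^dr\min\{r,N\}^d. \]

The resulting bound for $\int_{1+|z|\sim r}F^q$ is a multiple of a power of $r$ on each of $[1,N]$ and $[N,R]$. Evaluating it at $r=R$, $N$ and $1$ gives
\[ \|Sf\|_p^p\lesssim\big(N^{2d+2}+N^{(d-1)q+d+2}+N^{dq}\big)\log R. \]
This proves the lower bound in \eqref{three}. In the three regimes the square function lives at distance $R$, $R^{1/2}$ and $1$ from the origin, respectively.

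\subsection{Proof of Theorem \ref{thmcone}}
We show that each term in \eqref{three} is an upper bound. The third is Cauchy--Schwarz, and the second is Proposition \ref{upper}.

For the first, choose smooth multipliers
\[ \mathcal M_\theta=\psi(R(D_t-|D_x|))\,\chi_\theta(D_x) \]
that equal $1$ on $\theta$ and are adapted to a fixed enlargement of $\theta$. Consider the linear operator $\mathcal T(g_\theta)=\sum_\theta\mathcal M_\theta g_\theta$, with no support condition on the $g_\theta$. The kernel of each $\mathcal M_\theta$ has $L^1$ norm $O(1)$. Hence $\mathcal T:L^\infty(\ell^2)\to L^\infty$ has norm $\lesssim N^d$.

We claim that $\mathcal T:L^{p_c}(\ell^2)\to L^{p_c}$ has norm $\lessapprox1$. First, $|\chi_\theta(D_x)g_\theta|^2\lesssim|g_\theta|^2*w_{A_\theta}$. So by Lemma \ref{avg} the factors $\chi_\theta(D_x)$ cost $\lessapprox1$ on $L^{p_c}(\ell^2)$. Next,
\[ \psi(R(D_t-|D_x|))g\,(t)=\frac1R\int\check\psi\Big(\frac{t-s}R\Big)U(t-s)g(s)\,ds. \]
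By Jensen's inequality and Lemma \ref{vecLS}, this factor also costs $\lessapprox1$ on $L^{p_c}(\ell^2)$. Theorem \ref{SF} now proves the claim.

Interpolate the two bounds for $\mathcal T$, and note that $f=\mathcal T(f_\theta)$. This gives
\[ C_p(R)^p\lessapprox N^{d(p-p_c)}=N^{2dq-2d-2}, \]
and completes the proof.\qed

\end{document}
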